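# Soft-spin Langevin dynamics with asymmetric disorder has no spin-glass phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin dynamics of $N$ soft spins in an even potential, such as a double well, coupled through independent Gaussian interactions. It was predicted in the 1980s that this model has no spin-glass phase at any positive temperature. We prove the prediction. At every temperature, and from every initial state, the overlap with any fixed configuration becomes small in a time independent of $N$. We also show that the steady state is described by solutions of the self-consistent single-spin equation of Ben Arous and Guionnet. The proof combines gradient bounds for a driven spin, an entropy bound that forces recurrence, and a first-moment count of closed orbits.

## 1. Introduction

In [4, 11], Ben Arous and Guionnet identified the large-$N$ limit of the system

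$$dX_i=-U'(X_i)\,dt+\beta\sum_{j=1}^NJ_{ij}X_j\,dt+dB_i,\qquad i=1,\dots,N. \tag{1.1}$$

Here the $B_i$ are independent Brownian motions, $\beta>0$ is the inverse temperature, and the $J_{ij}$ are i.i.d. $N(0,1/N)$. In particular, $J_{ij}$ and $J_{ji}$ are independent. Their theorem concerns a bounded time interval and an initial state drawn independently of $J$. The purpose of this paper is to describe the system at all large times, from all initial states, and hence in steady state.

The spins take values in $[-A,A]$. We assume throughout that $U\in C^2(-A,A)$ is even and that $U''\ge-\kappa$ for some $\kappa\ge0$. An example from [9] is the double well $U(x)=-\log(4-x^2)-x^2+x^4/3$. If a spin can reach $\pm A$, it is reflected there. Under the confinement condition of [4] this never happens.

Hertz, Grinstein and Solla [12] and Crisanti and Sompolinsky [7] predicted that asymmetric interactions destroy spin-glass order at every positive temperature. The following theorem confirms this for (1.1). Write $\langle x,y\rangle=N^{-1}\sum_ix_iy_i$ and $\|x\|^2=\langle x,x\rangle$, and let $P_x$ be the law of (1.1) started at $x$, with $J$ held fixed.

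**Theorem 1.** *For every $\beta>0$ and $\varepsilon>0$ there are $t_0,c_0>0$ such that the following holds with probability tending to one over $J$. For all $x,v\in[-A,A]^N$ and all $t\ge t_0$,*

$$\|E_xX_t\|\le\varepsilon,\qquad P_x\big(|\langle X_t,v\rangle|>\varepsilon\big)\le e^{-c_0N}.$$

We make three comments. First, there is no restriction on the temperature or on the depth of the wells. Second, $x$ and $v$ may depend on $J$. This is essential, because the invariant measure depends on $J$ and could be carried by traps that a random initial state does not find in bounded time. Third, such traps are a real possibility. Cugliandolo, Kurchan, Le Doussal and Peliti [8] found them in partially asymmetric spherical models whose mean-field dynamics from a random start shows no ergodicity breaking.

### 1.1. Related literature

The limit theorem of [4, 11] was extended to non-Gaussian interactions by Dembo, Lubetzky and Zeitouni [9], again on bounded time intervals. Auffinger and Biswas [3] study non-reciprocal spherical models and obtain stationarity for the limiting equations at high temperature. To our knowledge, no earlier result describes the steady state of (1.1) at low temperature.

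Several ingredients of our proof come from earlier work.

- The physical argument of [7, 12] is that bounded correlations keep the response to noise below the threshold of instability. Lemma 3 is a version of it that assumes neither stationarity nor Gaussian fields.
- Our equation for the mean spins is an analogue of the equation of Mézard and Sakellariou [13] for kinetic Ising models.
- The count of closed orbits is related to the Kac–Rice count of equilibria in [14].
- We also use reflection coupling [10], coupling by change of measure [2], Gaussian conditioning as in [5], and the piecewise frozen interactions of [4].

### 1.2. Notation

Constants $C$ depend only on $A,\kappa,\beta$ unless stated otherwise, and $L=\beta A$. Functions act on vectors site by site, and $\operatorname{avg}$ is the average over sites. For vectors $y=(y_1,\dots,y_p)$, $\operatorname{Gram}(y)$ is the matrix of their inner products. For $\psi:\mathbb R^p\to\mathbb R$, $\bar\psi(Q)$ is the mean of $\psi$ under $N(0,Q)$. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$, and $\preceq$ for the positive semidefinite order on kernels. We use Gaussian concentration and the Gaussian Poincaré inequality for functionals that are Lipschitz along the Cameron–Martin space [1].

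Section 2 states our results on the steady state. Section 3 presents the ingredients of the proof, and Section 4 combines them. The technical lemmas are proved in three appendices.

## 2. Main results

Let $\mathcal S$ be the set of laws of processes $(X_t)_{t\in\mathbb R}$ solving

$$dX=-U'(X)\,dt+G_t\,dt+dB,\qquad E\,G_tG_s=\beta^2E\,X_tX_s, \tag{2.1}$$

where $G$ is centered Gaussian and independent of $B$. This is the self-consistent equation of [4], posed on the whole line. For $s=(s_1,\dots,s_q)\in[0,\infty)^q$, let $\mathcal S_s$ be the set of the corresponding laws of $(X_{s_1},\dots,X_{s_q})$.

**Theorem 2.** *For every $\beta>0$, $s$ and $\varepsilon>0$ there are $t_0,c_0>0$ such that the following holds with probability tending to one over $J$. For all $x$ and all $t\ge t_0$, with $P_x$-probability at least $1-e^{-c_0N}$, the empirical law of*

$$\big(X_i(t+s_1),\dots,X_i(t+s_q)\big),\qquad i\le N,$$

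*is within bounded-Lipschitz distance $\varepsilon$ of $\mathcal S_s$.*

Integrating over $x$ gives the following.

**Corollary.** *With $t_0,c_0$ as above and with probability tending to one over $J$, every invariant probability measure $\pi$ of (1.1) satisfies*

$$\pi\otimes\pi\big(|\langle x,x'\rangle|>\varepsilon\big)\le e^{-c_0N},\qquad \sup_{t\ge t_0}|E_\pi\langle X_0,X_t\rangle|\le A\varepsilon .$$

*The conclusion of Theorem 2 holds for the stationary process at every $t$.*

Thus the Edwards–Anderson order parameter vanishes in both its static and its dynamic form.

**Remark.** We do not prove that $\mathcal S$ has only one element, which is a question about (2.1) alone. Whenever it does, Theorem 2 gives convergence of the steady state to that element. We also obtain no explicit bound on $t_0$, and no bound on mixing in total variation.

## 3. Outline of the framework

Informally, the vector of mean spins obeys a closed deterministic equation, and the noise makes every orbit of that equation linearly stable. The initial state carries only $O(N)$ entropy, which forces orbits to be recurrent. A stable recurrent orbit is surrounded by a large volume of approximate closed orbits. A first-moment bound on this volume shows that the fields along the orbit are Gaussian. By stability and symmetry, they then vanish.

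### 3.1. Gradient bounds for a single spin

Consider $dX=-U'(X)\,dt+dY$ for a continuous input $Y$. Since $U+\kappa x^2/2$ is convex, Cépa's theorem [6] and Picard iteration give a unique solution for every input and every starting point in $[-A,A]$. On any interval on which two solutions satisfy $X>X'$,

$$d(X-X')\le\kappa(X-X')\,dt+d(Y-Y'). \tag{3.1}$$

A *drive* is a function $u\in L^2_{\rm loc}(\mathbb R)$. It corresponds to the input $Y=\int u+B$, with $B$ a two-sided Brownian motion. For a constant $c\in(0,1]$ chosen in Appendix A, put

$$|v|_t=\sum_{j\ge0}e^{-cj}\operatorname*{osc}_{[t-j-1,\,t-j]}\int v\ \le\ C\int_{-\infty}^te^{-c(t-s)}|v(s)|\,ds .$$

**Lemma 1.** *For each drive $u$ there is almost surely exactly one solution $X[u]$ on $\mathbb R$. Moreover,*

$$E|X_t[u]-X_t[u']|\le C|u-u'|_t .$$

Fix a bounded continuous covariance kernel $\Sigma$, and let $\xi\sim N(0,\Sigma)$ be independent of $B$. Define

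$$S_t[u]=\beta X_t[u+\xi],\qquad \Psi_t[u]=E\,S_t[u],\qquad \int r_t[u]\,v=E\Big[S_t[u]\int v\,dB\Big]\quad(v\in L^2).$$

The kernel $r_t[u]$ is the gradient of $\Psi_t$ at $u$.

**Lemma 2.** *The following bounds hold uniformly in $u,\Sigma,t$.*

*(i) We have $|r_t[u](s)|\le Ce^{-c(t-s)}1(s\le t)$ and*
$$\|r_t[u]-r_{t'}[u']\|_2^2\le E\big(S_t[u]-S_{t'}[u']\big)^2 .$$

*(ii) If $\int_{-\infty}^te^{-c(t-s)}|v(s)|\,ds<\infty$ and $v_1\in L^2$ has compact support, then*
$$\Big|\Psi_t[u+v]-\Psi_t[u]-\int r_t[u]\,v\Big|\le C\|v_1\|_2^2+C|v-v_1|_t .$$

*(iii) Let $0<\lambda\le c/10$ and $0<\theta\le1/2$. Let $g$ be a centered Gaussian process with*
$$E\Big(\int_s^{s'}g\Big)^2\le C_0\,\theta^2e^{2\lambda(t-s)}(s'-s)\qquad\text{for } s\le s'\le t\wedge(s+1).$$
*Then $|g|_t$ has root mean square at most $C\theta$. There is also a linear map $g\mapsto v_1$, depending only on $t$ and $\theta$, for which $\|v_1\|_2^2+|g-v_1|_t$ has root mean square at most $C\theta^{21/20}$. Here $C$ may depend on $C_0$.*

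Lemmas 1 and 2 are proved in Appendix A.

### 3.2. Stability

Let $u$ be a random drive, independent of $(\xi,B)$, with $\sup_tEu_t^2<\infty$. We call $(u,\Sigma)$ *consistent* if

$$\Sigma(t,t')=E\operatorname{Cov}\big(S_t[u],S_{t'}[u]\mid u\big).$$

For bounded kernels $V$, write $\|V\|_\infty=\sup|V|$ and

$$\mathcal LV(t,t')=E\iint r_t[u](s)\,r_{t'}[u](s')\,V(s,s')\,ds\,ds'.$$

This operator is bounded and preserves the order $\preceq$.

**Lemma 3.** *There is $n_0=n_0(A,\kappa,\beta)$ such that, for every consistent pair and every bounded $V\succeq0$,*
$$\|\mathcal L^{n_0}V\|_\infty\le\tfrac14\|V\|_\infty .$$

**Lemma 4.** *Let $(u,\Sigma)$ be consistent. Suppose $u=u'+\zeta$, where $\zeta\sim N(0,w)$ is independent of $u'$ and*
$$w(t,t')=E\operatorname{Cov}\big(\Psi_t[u],\Psi_{t'}[u]\mid u'\big).$$
*Then $w=0$.*

Both lemmas are proved in Appendix B.

### 3.3. Moment bounds and bounds on the disorder

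Let $\rho$ be the law at time 1 of $N$ uncoupled spins started at $0$. It does not depend on $J$.

**Lemma 5.** *Suppose $\|J\|_{\rm op}\le3$. The following hold for all $x$.*

*(i) $\beta\,(E_x\|X_t-X_{t'}\|^2)^{1/2}\le\omega(|t-t'|)$, where $\omega$ is increasing, $\omega(0+)=0$, and $\omega$ depends only on $U$ and $\beta$.*

*(ii) Let $F$ be a function of finitely many $X_t$ with $t\le T$, possibly from several independent copies, that is Lipschitz for $\|\cdot\|$. Then $P(|F-EF|>\varepsilon)\le2e^{-c'\varepsilon^2N}$, with $c'>0$ independent of $N,J,x$.*

*(iii) $P_x(X_1\in E)\le e^{CN}\rho(E)^{1/2}$ for every Borel set $E$.*

Given $n$ and a state $z$, run independent copies $X^1,X^2,\dots$ from $z$ with the same $J$. Put

$$S^\alpha_t=\beta X^\alpha_{n+t},\qquad h^\alpha_t=JS^\alpha_t,$$

and let $B^\alpha_t$ be the increment of the noise of copy $\alpha$ from time $n$ to time $n+t$.

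Fix a countable family $\mathcal F$ of bounded Lipschitz functions of finitely many scalar variables $h^\alpha_t,B^\alpha_t$ at rational times. Choose it so that every bounded continuous function of this kind is a bounded pointwise limit of its members. For $\psi\in\mathcal F$ let $\Lambda_\psi(Q)=\log Ee^{\psi}$, computed with $h\sim N(0,Q)$ independent of the Brownian motions.

**Lemma 6.** *There is a constant $K$ such that for each $n$ there exist:*

- *an integer $N_0(n)\ge n$;*
- *sets $\mathcal E_{N,n}\subset\{\|J\|_{\rm op}\le3\}$ whose probability tends to one as $N\to\infty$;*
- *for $N\ge N_0(n)$ and $J\in\mathcal E_{N,n}$, sets $\mathcal Z_n(J)$ with $\inf_xP_x(X_1\in\mathcal Z_n(J))\ge1-e^{-N}$.*

*Call a sequence $(N,J,z)$ indexed by $n$* regular *if $N\ge N_0(n)$, $J\in\mathcal E_{N,n}$ and $z\in\mathcal Z_n(J)$. Every regular sequence has the following properties as $n\to\infty$.*

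**(R1)** *The variances of the overlaps $\langle S^\alpha_t,S^{\alpha'}_{t'}\rangle$ tend to zero. For $\psi\in\mathcal F$, with $Q$ the Gram matrix of the corresponding vectors $S^\alpha_t$,*
$$\limsup E\big[\operatorname{avg}\psi(h,B)-\Lambda_\psi(Q)\big]\le K .$$

**(R2)** *Fix $k,k'\ge0$. Let $M=JD_kJ\cdots D_1J$ and $M'=JD'_{k'}J\cdots D'_1J$. Uniformly over diagonal matrices $D_j,D'_j$ whose entries obey a fixed bound,*
$$\operatorname*{avg}_i\Big|(MM'^{T})_{ii}-1(k=k')\prod_j\tfrac1N\operatorname{tr}(D_jD'_j)\Big|\to0 .$$

**(R3)** *Fix $\delta_1,\dots,\delta_p>0$, a bounded continuous $F:\mathbb R^p\to\mathbb R^p$, a continuous $\psi:\mathbb R^p\to[-1,1]$, a number $\eta>0$, and a compact set $\mathcal Q$ of positive definite matrices. Let $\mathcal A$ be the set of $y\in(\mathbb R^N)^p$ such that*
$$\operatorname{Gram}(y)\in\mathcal Q,\qquad \operatorname{avg}\psi(Jy)>\bar\psi(\operatorname{Gram}y)+\eta .$$
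*With $\varphi_\delta$ the density of $N(0,\delta^2I_N)$, define*
$$Z=\int_{\mathcal A}\prod_{k=1}^p\varphi_{\delta_k}\big(y_k-F_k(Jy)\big)\,dy .$$
*Then $\limsup N^{-1}\log Z\le-\eta^2/64$.*

Lemmas 5 and 6 are proved in Appendix C.

### 3.4. The limiting system

Fix a regular sequence and let $m_t=ES^1_t\in\mathbb R^N$. Convergence of processes below is in finite-dimensional distributions.

**Lemma 7.** *Along a subsequence there are a probability measure $\mu$, a process $a_t$, a kernel $\Sigma$, and a linear map $W$ from $H=\overline{\operatorname{span}}\{a_t\}\subset L^2(\mu)$ to $L^2(\mu)$ with the following properties. Write $u_t=W(a_t)$.*

*(i) $\|W\|\le3$. Both $a$ and a process with covariance $\Sigma$ have $L^2$ modulus of continuity $\omega$.*

*(ii) The empirical law of $(m_t,Jm_t)_t$ converges to the law of $(a_t,u_t)_t$. The mean empirical law of $S^1$ converges to the law of $S[u]$.*

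*(iii) The pair $(u,\Sigma)$ is consistent, and $a_t=\Psi_t[u]$.*

*(iv) Suppose $w_k\in H^q$ tends weakly to zero and $\operatorname{Gram}(w_k)\to\Gamma$. Then, for any fixed $u$-measurable random vector $Y$, $(Y,W(w_k))$ converges in law to $(Y,\zeta)$, where $\zeta\sim N(0,\Gamma)$ is independent of $Y$.*

*Proof.* Observe all the copies at one uniformly chosen site. We have $\|h^\alpha_t\|\le3L$, and Lemma 5(i) gives a uniform modulus of continuity. So the laws of $(S^\alpha_t,h^\alpha_t,B^\alpha_t)_{\alpha,t}$ converge along a subsequence to a law $\mu$ that is exchangeable in $\alpha$.

Under $\mu$, the process $S^\alpha/\beta$ solves the single-spin equation with input $\int h^\alpha+B^\alpha$. To see this, replace the input by a piecewise linear function of finitely many coordinates. By (A.1) below, the error is small uniformly in $n$.

Let $\nu$ be the law under which $h$ is centered Gaussian, independent of the i.i.d. Brownian motions $B^\alpha$, with $E_\nu h^\alpha_th^{\alpha'}_{t'}=E_\mu S^\alpha_tS^{\alpha'}_{t'}$. By (R1),

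$$E_\mu\psi\le K+\log E_\nu e^\psi\qquad(\psi\in\mathcal F).$$

This extends by approximation to all bounded measurable $\psi$. Taking large multiples of indicators shows that the $(h,B)$-marginal of $\mu$ is absolutely continuous with respect to $\nu$.

The map $W:S^\alpha_t\mapsto h^\alpha_t$ extends to an isometry into $L^2(\nu)$. Since $\|J\|_{\rm op}\le3$, it also extends to a map into $L^2(\mu)$ of norm at most 3. By absolute continuity, the two extensions agree $\mu$-almost surely.

By exchangeability, $a_t=\lim_k k^{-1}\sum_{\alpha\le k}S^\alpha_t$ exists in $L^2(\mu)$. The processes $S^\alpha-a$ are orthogonal to $a$ and to each other, and they have a common covariance $\Sigma$. Hence, under $\nu$, the processes $\xi^\alpha=h^\alpha-u$ are i.i.d. $N(0,\Sigma)$ and independent of $u$.

The density $d\mu/d\nu$ is invariant under finite permutations of $\alpha$. By the Hewitt–Savage law it is a function of $u$. So under $\mu$ too, the pairs $(\xi^\alpha,B^\alpha)$ are i.i.d., independent of $u$, and have the same law as under $\nu$. Lemma 1 gives $S^\alpha=\beta X[u+\xi^\alpha]$, and the law of large numbers gives (iii).

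Part (i) is now clear. Part (ii) holds because the average of $k$ copies is within $L/\sqrt k$ of $m_t$ in root mean square.

For (iv), we must show that $E_\nu[R\,f(W(w_k))]\to E_\nu[R]\,\bar f(\Gamma)$ for bounded continuous $f$ and $u$-measurable $R\in L^1(\nu)$. Approximate $R$ by a function of finitely many variables $W(e)$, $e\in H$. Under $\nu$ these are jointly Gaussian with $W(w_k)$, and their covariances with it tend to zero. ∎

## 4. Proof of Theorems 1 and 2

We show that $a\equiv0$. Norms of elements of $H$ are taken in $L^2(\mu)$.

### 4.1. Compactness

**Proposition 1.** *Every sequence of times has a subsequence $t_k$ along which $a_{t_k+\cdot}\to b$ in norm, locally uniformly. There is a kernel $\bar\Sigma$, with associated map $\bar\Psi$, such that $(W(b),\bar\Sigma)$ is consistent and $b_t=\bar\Psi_t[W(b)]$.*

*If $W(b)$ is a centered Gaussian process under $\mu$ with covariance $E_\mu b_tb_{t'}$, then $b=0$.*

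*Proof.* By equicontinuity we can pass to a subsequence along which three things hold:

- $a_{t_k+t}$ converges weakly to some $b_t$ for every $t$;
- the Gram kernel of $a_{t_k+\cdot}-b$ converges to a kernel $w$;
- the shifts of $\Sigma$ converge to a kernel $\bar\Sigma$.

By Lemma 7(iv), $u_{t_k+\cdot}$ converges in law to $\bar u=W(b)+\zeta$, jointly with any fixed $u$-measurable vector. Here $\zeta\sim N(0,w)$ is independent of $u$.

By Lemma 1 and the common modulus of continuity, all drives can be replaced by step functions on bounded intervals with uniformly small error. So the identities in Lemma 7(iii) pass to the limit. It follows that $(\bar u,\bar\Sigma)$ is consistent, and that

$$b_t=E_\zeta\bar\Psi_t[\bar u],\qquad E_\mu b_tb_{t'}+w(t,t')=E\,\bar\Psi_t[\bar u]\,\bar\Psi_{t'}[\bar u].$$

Lemma 4, with $u'=W(b)$, gives $w=0$. This proves norm convergence and the stated identities.

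Now suppose $W(b)$ is Gaussian as stated. Since $U$ is even, $\bar\Psi_t$ is odd, so $E_\mu b_t=0$. The covariance of $W(b)$ therefore equals the covariance of $\bar\Psi[W(b)]$. Lemma 4, with $u'=0$, gives $b=0$. ∎

### 4.2. Closed orbits have Gaussian fields

Fix continuous compactly supported functions $f_1,\dots,f_q$ and a Lipschitz function $\psi:\mathbb R^q\to[-1,1]$. Let $a^f(t)\in H^q$ have components $\int f_j(s-t)\,a_s\,ds$, and define

$$\mathcal D(t)=\big|E_\mu\psi\big(W(a^f(t))\big)-\bar\psi\big(\operatorname{Gram}a^f(t)\big)\big| .$$

**Proposition 2.** *For every $\eta>0$ there are $S,\varepsilon,T_0>0$ with the following property. Suppose that $T\ge T_0$ and*

$$\sup_{0\le s\le S}\|a_{t_*-s}-a_{t_*+T-s}\|\le\varepsilon .$$

*Then $\mathcal D(t)\le2\eta$ whenever all the functions $f_j(\cdot-t)$ are supported in $[t_*,t_*+T]$.*

*Proof.* Shift time so that $t_*=0$. Suppose $\mathcal D(t)>2\eta$. After changing the sign of $\psi$ if necessary, the difference defining $\mathcal D(t)$ is positive. We will contradict (R3). No constant $C$ below depends on $T$.

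**Step 1: parameters.** Let $\lambda\le c/10$ be a small constant, fixed in Step 3. Let $\delta$ be small, fixed in Step 5, and put $\delta(s)=\delta e^{-\lambda s}$. Make the following choices in order.

1. Choose $S$ and $\tau_0=S/d$ with $\omega(\tau_0)+e^{-cS}\le\delta^2$.
2. Choose $\varepsilon$ and $T_0\ge S$ with $\varepsilon+\delta(T_0-S)\le\delta^3/d$.
3. Given $T$, choose $\tau\le\delta$ dividing $T$ with $\omega(\tau)\le\delta(T)^2$.

Split $[-S,0)$ into $d$ cells of length $\tau_0$, indexed by $k<0$. Split $[0,T)$ into cells of length $\tau$, indexed by $k\ge0$. Let $t_k$ be the left endpoints and $p$ the total number of cells. For $h\in\mathbb R^p$, let $\hat h$ be the drive equal to $h_k$ on cell $k$ and to zero elsewhere. Define

$$F_k(h)=\begin{cases}\Psi_{t_k}[\hat h],&k\ge0,\\ \Psi_{T+t_k}[\hat h],&k<0,\end{cases}\qquad\qquad \delta_k=\begin{cases}\delta(t_k)/\sqrt\tau,&k\ge0,\\ \delta^2,&k<0.\end{cases}$$

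The coordinates with $k<0$ close the orbit.

Let $\bar u$ be the step drive with values $u_{t_k}$. At stage $n$, the same symbol denotes the step drive with values $Jm_{t_k}$ at each site. Our choices and Lemma 7(i) give

$$\big(E_\mu|u-\bar u|_s^2\big)^{1/2}\le C\delta(s)^2,\qquad 0\le s\le T. \tag{4.1}$$

**Step 2: a random approximate orbit.** Let $\chi_k$ be independent standard Gaussian vectors in $\mathbb R^N$. Put $y_k=m_{t_k}+v_k$, where

$$v_k=\delta_k\chi_k\quad(k<0),\qquad v_k=\delta_k\chi_k+\int r_{t_k}[\bar u]\,g\quad(k\ge0).$$

Here $g$ is the step drive with values $Jv_k$ on the cells $k\ge0$, and zero elsewhere. Let $g_0$ be the corresponding drive on the cells $k<0$. Since $r_{t_k}$ vanishes after time $t_k$, the definition is recursive. The map $(\delta_k\chi_k)_k\mapsto y$ is triangular with unit Jacobian.

Put $e_k=y_k-\delta_k\chi_k-F_k(Jy)$. For any set $\mathcal A$ as in (R3), a change of variables gives

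$$Z=E\bigg[1_{\mathcal A}(y)\exp\bigg(-N\sum_k\Big(\frac{\langle\chi_k,e_k\rangle}{\delta_k}+\frac{\|e_k\|^2}{2\delta_k^2}\Big)\bigg)\bigg]. \tag{4.2}$$

**Step 3: the size of $g$.** For $k\ge0$ we have

$$v_k=\delta_k\chi_k+\sum_{0\le l<k}D_{kl}Jv_l,$$

where $D_{kl}$ is diagonal with entries $\int_{\text{cell }l}r_{t_k}[\bar u]$. Expand this recursion and apply (R2). By Lemmas 1 and 2(i), the entries of $D_{kl}$ are bounded continuous functions of $\bar u$, so Lemma 7(ii) identifies the limits of the traces. We find that the covariance of $g$ at site $i$ converges, in mean over $i$, to

$$V=\sum_{j\ge0}\tilde{\mathcal L}^jV_0 .$$

Here $V_0$ is the covariance of independent values of variance $\delta_k^2$ on the cells $k\ge0$. The operator $\tilde{\mathcal L}$ is $\mathcal L$ with $r_s[u]$ replaced by $r_{t_k}[\bar u]$ for $s$ in cell $k\ge0$.

Conjugate $\tilde{\mathcal L}$ by the weight $e^{\lambda(s+s')}$. For $s$ in cell $k\ge0$, the resulting operator is built from the kernel $z\mapsto e^{\lambda(s-z)}r_{t_k}[\bar u](z)$. By Lemmas 1 and 2(i) and by (4.1), the mean $L^1$ distance between this kernel and $r_s[u]$ tends to zero as $\lambda,\delta\to0$, uniformly in $s$ and $T$.

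So the conjugated operator is close to $\mathcal L$ in operator norm. By Lemma 3, we can fix $\lambda$ so that, for all small $\delta$, its $n_0$-th power contracts nonnegative definite kernels by a factor $1/2$.

Lemma 2(i) gives $\tilde{\mathcal L}V_0(s,s)\le C\delta(s)^2$. Summing the series, we get $(V-V_0)(s,s)\le C\delta(s)^2$. A Gaussian process $g$ with covariance $V$ therefore satisfies

$$E\Big(\int_s^{s'}g\Big)^2\le C\delta(s)^2(s'-s),\qquad 0\le s'-s\le1 .$$

Thus Lemma 2(iii) applies at each time $s\in[0,T]$, with $\theta=\delta(s)$. The mean squares bounded there are continuous functions of the covariance matrix. For fixed $p$, the covariance matrices at the individual sites are uniformly bounded. So the same bounds hold for the site averages in the limit $n\to\infty$.

**Step 4: the residuals.** For $k\ge0$, write

$$\begin{aligned}e_k={}&\big(m_{t_k}-\Psi_{t_k}[\bar u]\big)\\&+\Big(\Psi_{t_k}[\bar u]+\int r_{t_k}[\bar u]\,g-\Psi_{t_k}[\bar u+g]\Big)\\&+\big(\Psi_{t_k}[\bar u+g]-\Psi_{t_k}[\bar u+g+g_0]\big).\end{aligned}$$

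We bound the limiting root mean square of each line.

- The first is at most $C\delta(t_k)^2$, by Lemma 7(ii)–(iii), Lemma 1 and (4.1).
- The second is at most $C\delta(t_k)^{21/20}$, by Lemma 2(ii) and Step 3.
- The third is at most $C\delta^2e^{-ct_k}\le C\delta(t_k)^2$, by Lemma 1.

Hence

$$\limsup_n\sum_{k\ge0}\frac{E\|e_k\|^2}{\delta_k^2}\le C\sum_{k\ge0}\tau\,\delta(t_k)^{1/10}\le C\delta^{1/10}.$$

For $k\ge0$, the vector $e_k$ depends only on the $\chi_l$ with $l<k$. Therefore $\sum_{k\ge0}\langle\chi_k,e_k\rangle/\delta_k$ has mean zero and variance $O(1/N)$.

For $k<0$ we have $e_k=m_{t_k}-\Psi_{T+t_k}[\bar u+g+g_0]$. By the hypothesis on $a$, Lemma 1, (4.1) and Step 3, its limiting root mean square is at most

$$\varepsilon+C\delta(T-S)\le C\delta^3/d .$$

By the Cauchy–Schwarz inequality, these $d$ coordinates contribute at most $C\delta$ in mean absolute value to the sum in (4.2).

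Markov's inequality now shows that, for large $n$, the sum in (4.2) is at most $C\delta^{1/10}$ with probability at least $7/8$.

**Step 5: the contradiction.** Let

$$\ell_j(y)=\sum_{k\ge0}y_k\int_{\text{cell }k}f_j(s-t)\,ds ,$$

and take $\psi\circ\ell$ as the test function in (R3).

We have $|v_k-\delta_k\chi_k|\le C|g|_{t_k}$ at each site. So $\ell_j(v)$ and $J\ell_j(v)$ have limiting root mean square at most $C_f\delta$, where $C_f$ also depends on the $f_j$. Replacing $a$ by its step approximation changes $a^f(t)$ by at most $C_f\omega(\tau)$. Since $\mathcal D(t)>2\eta$, for small $\delta$ and large $n$ the inequality

$$\operatorname{avg}\psi(\ell(Jy))>\bar\psi(\operatorname{Gram}\ell(y))+\eta$$

holds with probability at least $7/8$.

Each $y_k$ is $\delta_k\chi_k$ plus a vector determined by the earlier noise. Its distance from the span of the earlier $y_l$ is therefore at least $\delta_k/2$ with probability tending to one. Also, $E\|y_k\|^2$ is bounded in $n$. So there is a compact set $\mathcal Q$ of positive definite matrices that contains $\operatorname{Gram}(y)$ with probability at least $7/8$ for large $n$.

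Combining the three events in (4.2) gives $Z\ge\frac12\exp(-C\delta^{1/10}N)$. This contradicts (R3) once $C\delta^{1/10}<\eta^2/64$. ∎

### 4.3. Completing the proof

By Proposition 1 there are times $s_j\to\infty$ along which $a_{s_j+\cdot}$ converges locally uniformly. Given $\eta$, every sufficiently late time lies well inside an interval $[s_j,s_l]$ that satisfies the hypothesis of Proposition 2. Hence $\mathcal D(t)\to0$ as $t\to\infty$, for all $f$ and $\psi$.

Since $W$ is bounded, every limit $b$ of forward shifts of $a$ therefore has $W(b)$ Gaussian with covariance $E_\mu b_tb_{t'}$. Proposition 1 gives $b=0$. Thus $a_t\to0$ as $t\to\infty$. The same argument applies as $t\to-\infty$.

Now the intervals $[-T,T]$ satisfy the hypothesis of Proposition 2 for every $\eta$, once $T$ is large. So $\mathcal D(0)=0$ for all $f$ and $\psi$, which means that $u$ is Gaussian with covariance $E_\mu a_ta_{t'}$. The last part of Proposition 1, with $t_k\equiv0$, gives $a\equiv0$.

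It follows that $u=0$ and $\Sigma(t,t')=\beta^2E\,X_t[\xi]X_{t'}[\xi]$. The law of $X[\xi]$ therefore belongs to $\mathcal S$.

We have shown that every regular sequence has a subsequence along which $\|E_zX_n\|\to0$ and the mean empirical law of $X(n+\cdot)$ converges to an element of $\mathcal S$. Consequently, given $\varepsilon'>0$ and $s$, there is an $n$ with the following property. For all $N\ge N_0(n)$, $J\in\mathcal E_{N,n}$ and $z\in\mathcal Z_n(J)$:

- $\|E_zX_n\|\le\varepsilon'$;
- the mean empirical law at the times $n+s_j$ is within $\varepsilon'$ of $\mathcal S_s$.

Otherwise, one counterexample for each $n$ would form a regular sequence.

Put $t_0=n+1$. From any $x$, the state $X_1$ lies in $\mathcal Z_n(J)$ with probability at least $1-e^{-N}$. Hence $\|E_xX_{t_0}\|\le\varepsilon'+Ae^{-N}$. Apply Lemma 5(ii) to $\langle X_{t_0},v\rangle$. Conditionally on $X_1$, apply it also to the empirical averages of a finite net of bounded Lipschitz functions on $[-A,A]^q$. For small $\varepsilon'$, this proves both theorems at $t=t_0$.

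The bounds are uniform in $x$, so the Markov property at time $t-t_0$ extends them to all $t\ge t_0$. ∎

## Appendix A. Gradient bounds

**Proof of Lemma 1.** Apply Gronwall's inequality to (3.1), starting from the last meeting time of the two solutions, or from $s$ if they do not meet. This gives

$$|X_t-X'_t|\le C\Big(|X_s-X'_s|+\operatorname*{osc}_{[s,t]}(Y-Y')\Big),\qquad 0\le t-s\le1. \tag{A.1}$$

In particular, solutions with the same input stay together after they meet, so they stay ordered.

Fix a drive, and start two solutions at time $s$ from $x>x'$. The quantity $E|X_t-X'_t|=EX_t-EX'_t$ depends only on the two marginal laws. We may therefore compute it under the reflection coupling, in which $X'$ uses $-B$ until the solutions meet. The drive cancels, and until the meeting time the difference $Z\in[0,2A]$ satisfies $dZ\le\kappa Z\,dt+2\,dB$.

Let $f(z)=1-e^{-Mz}$ with $M=\kappa A+1$. On $[0,2A]$,

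$$2f''+\kappa zf'\le-2Me^{-2AM}\le-cf,\qquad c=1\wedge2Me^{-2AM}.$$

Since $f(z)$ is comparable to $z$ on this interval, Itô's formula gives

$$E|X_t-X'_t|\le Ce^{-c(t-s)}|x-x'|. \tag{A.2}$$

The solutions started from $\pm A$ at time $s$ enclose all others and are monotone in $s$. By (A.2) they have a common limit as $s\to-\infty$. This limit is the unique solution on $\mathbb R$.

Finally, change $u$ into $u'$ one interval $[t-j-1,t-j]$ at a time. Bound the effect at the end of that interval by (A.1), and propagate it to time $t$ by (A.2). The effect of the remote past vanishes by (A.2). Summing over $j$ gives the stated estimate. ∎

**Proof of Lemma 2.** For compactly supported $v\in L^2$, the Cameron–Martin formula gives

$$\Psi_t[u+v]=E\Big[S_t[u]\exp\Big(\int v\,dB-\tfrac12\|v\|_2^2\Big)\Big].$$

The exponential differs from $1+\int v\,dB$ by $(e^{\|v\|_2^2}-1-\|v\|_2^2)^{1/2}$ in $L^2$. So the left side of (ii) is at most $C\|v\|_2^2$ when $\|v\|_2\le1$. For $\|v\|_2>1$ the same bound follows from $|S_t|\le L$.

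Thus $r_t[u]$ is the derivative of $\Psi_t$, and Lemma 1 gives $|\int r_t[u]\,v|\le C|v|_t$. This implies the first bound in (i). The second is Bessel's inequality. Part (ii) follows by applying the quadratic bound to $v_1$ and the two linear bounds to $v-v_1$.

For (iii), the Kolmogorov–Chentsov bound shows that a Gaussian process with increments of variance at most $\sigma^2|s-s'|$ satisfies $E(\operatorname{osc})^4\le C\sigma^4\ell^2$ on an interval of length $\ell$. With $\ell=1$ this gives the bound on $|g|_t$.

Next let $R=\lceil\log(1/\theta)/(2c)\rceil$ and $\ell=1/\lceil\theta^{-1/2}\rceil$. Partition $[t-R,t]$ into intervals of length $\ell$. Let $v_1$ be the average of $g$ on each of them, and zero elsewhere. On this window we may take $\sigma=C\theta^{19/20}$. In root mean square, we have three bounds.

- $\|v_1\|_2^2$ is at most $CR\ell^{-1}\theta^{19/10}\le CR\theta^{7/5}$.
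- The oscillation of $\int(g-v_1)$ on a unit interval in the window is at most $C\theta^{19/20}\ell^{1/4}\le C\theta^{43/40}$. This follows by summing fourth moments over the $1/\ell$ subintervals.
- The terms $j\ge R$ of $|g-v_1|_t$ contribute at most $C\theta e^{-cR/2}\le C\theta^{5/4}$.

Each of these is at most $C\theta^{21/20}$. ∎

## Appendix B. Stability

**Proof of Lemma 3.** By Lemma 2(ii), $\Psi_t$ has derivative $\int r_t[u]\,v$ in every bounded direction $v$. Condition on $u$. By definition, the covariance of $S_t[u]$ with $\int v\,dB$ is $\int r_t[u]\,v$. By the Cameron–Martin formula, its covariance with $\xi_{s'}$ is $\int r_t[u](s)\Sigma(s,s')\,ds$.

So the projection of $S_t[u]$ on the linear functionals of $(\xi,B)$ is $\int r_t[u](s)\,(\xi_s\,ds+dB_s)$. Let $I$ be the covariance of white noise. Bessel's inequality and consistency give $\Sigma\succeq\mathcal L\Sigma+\mathcal LI$. Iterating,

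$$\sum_{n\ge1}\mathcal L^nI(t,t)\le\Sigma(t,t)\le L^2. \tag{B.1}$$

Let $V\succeq0$ with $\|V\|_\infty\le1$, and fix $t$. The value $\mathcal L^nV(t,t)$ depends only on $V$ restricted to $(-\infty,t]^2$. On that set $V\preceq2V_1+2V_2$, where $V_1$ and $V_2$ are the restrictions of $V$ to $[t-T,t]^2$ and $(-\infty,t-T)^2$.

By the Cauchy–Schwarz inequality, $V_1\preceq TI$. Also,

$$|V_2(s,s')|\le e^{-cT}e^{c(t-s)/2}e^{c(t-s')/2}.$$

By Lemma 2(i), each application of $\mathcal L$ multiplies a bound of this form by at most a constant. Taking $T=Cn$ with $C$ large, we obtain

$$\mathcal L^nV(t,t)\le Cn\,\mathcal L^nI(t,t)+2e^{-n}.$$

Together with (B.1), this yields $\sum_nn^{-1}\mathcal L^nV(t,t)\le C$.

Choose $m$ with $H_m=\sum_{n\le m}1/n\ge2C$, and put $p(x)=H_m^{-1}\sum_{n\le m}x^n/n$. Then $p(\mathcal L)$ contracts nonnegative definite kernels by a factor $1/2$. The polynomial $p^k$ has degree $km$, no constant term, and nonnegative coefficients that sum to one. So some $x^n$ has coefficient at least $1/(km)$. For this $n$,

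$$\|\mathcal L^nV\|_\infty\le km\,2^{-k}.$$

The right side is at most $1/4$ for large $k$. ∎

**Proof of Lemma 4.** Condition on $u'$ and apply the Gaussian Poincaré inequality in $\zeta$ to finite linear combinations of the variables $\Psi_t[u'+\zeta]$. This gives $w\preceq\mathcal Lw$, and hence $w\preceq\mathcal L^{n_0}w$. Since $w$ is bounded, Lemma 3 gives $w=0$. ∎

## Appendix C. Moment bounds and bounds on the disorder

**Proof of Lemma 5.** For (i), use (A.1) to compare each spin on $[t,t']$ with the solution that has zero input. The displacement of that solution tends to zero as $t'-t\to0$, uniformly over starting points in $[-A,A]$. The oscillations of the inputs have mean square at most $C|t-t'|$ on average over sites, for $|t-t'|\le1$.

For (ii), the drift of (1.1) is one-sided Lipschitz with constant $\kappa+3\beta$. Shifting $B$ by $\int f$ therefore changes $X_t$ by at most $C_T(\int\|f\|^2)^{1/2}$ in the normalized norm. So $F$ is $O(N^{-1/2})$-Lipschitz along the Cameron–Martin space, and Gaussian concentration applies.

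For (iii), let $X'_i$ start from $0$ and solve the single-spin equation with noise $B_i$ and the additional drift

$$k_i=\beta(JX)_i+A(1+2\kappa)\operatorname{sgn}(X_i-X_i').$$

The second term is switched off once the two spins meet. By (3.1), $X'_1=X_1$ as vectors at time 1. Also $\sum_i\int_0^1k_i^2\le CN$. Under the Girsanov measure that removes $k$, the vector $X'_1$ has law $\rho$. The second moment of the density is at most $e^{CN}$, so the Cauchy–Schwarz inequality gives the claim. ∎

**Proof of Lemma 6.** The bound $\|J\|_{\rm op}\le3$ fails with exponentially small probability. For each of (R1)–(R3) we produce a countable list of conditions, each of which holds with probability tending to one. The set $\mathcal E_{N,n}$ imposes the first $n$ conditions from each list.

*Property (R1).* Fix $n$ and a function $\psi\in\mathcal F$ whose times lie in $[-n,n]$. Let $\Gamma(J,z)$ be the expectation appearing in (R1).

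Freeze the interaction term in (1.1) on a fine grid that contains the times used by $\psi$. Let $\tilde\Gamma$ be the same expectation for the frozen system. By Gronwall's inequality and Lemma 5(i), we can choose the grid so that $\Gamma\le\tilde\Gamma+1/4$ whenever $\|J\|_{\rm op}\le3$.

Draw $z$ from $\rho$, independently of $J$. List the frozen spin vectors $v_1,\dots,v_p$, of all the copies involved, in order of time. Each $v_j$ is a function of $z$, the noise, and $Jv_1,\dots,Jv_{j-1}$.

Apply the Gram–Schmidt procedure to obtain orthonormal vectors $e_j$, making an arbitrary measurable choice when a vector is dependent on the earlier ones. By successive conditioning, the vectors $Je_j$ are i.i.d. standard Gaussian and independent of $z$ and the noise. Moreover $Jv=M\,(Je)$ for a bounded triangular matrix $M$ with $MM^T=\operatorname{Gram}(v)$.

Cover the possible values of $M$ by finitely many small sets. On each of them, replace $\psi$ by its supremum over $M$ in that set. The resulting variables are i.i.d. over sites. If the sets are small enough, we get

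$$E\exp\Big(N\big[\operatorname{avg}\psi-\Lambda_\psi(Q)\big]\Big)\le C_{\psi,n}\,e^{N/4}$$

for the frozen system. By Jensen's inequality, $Ee^{N\tilde\Gamma}$ obeys the same bound.

Two applications of Markov's inequality now show that, for any fixed $K$ and with probability tending to one over $J$,

$$\rho\{z:\Gamma(J,z)>K\}\le e^{-(K-1)N}.$$

Let $\mathcal Z_n(J)$ be the set of $z$ with $\Gamma\le K$ for those of the first $n$ members of $\mathcal F$ whose times lie in $[-n,n]$. By Lemma 5(iii), it has the required probability when $K$ is a large constant and $N_0(n)$ is large. After enlarging $N_0(n)$, Lemma 5(ii) gives the statement about variances.

*Property (R2).* It suffices to treat $f(J)=N^{-1}\operatorname{tr}(D_0MM'^T)$, uniformly over bounded diagonal matrices, because we may choose the signs in $D_0$.

First fix the diagonal matrices. The trace is a sum over two directed walks, of lengths $k+1$ and $k'+1$, with common endpoints. A Wick pairing glues their edges into a connected oriented graph. Its contribution is $O(1/N)$ unless that graph is a tree.

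In an oriented tree, a directed walk is the unique simple path between its endpoints. So a tree arises only when $k=k'$ and the two walks are paired edge by edge. Therefore, uniformly over the diagonal matrices,

$$Ef=1(k=k')\,\tfrac1N\operatorname{tr}D_0\prod_j\tfrac1N\operatorname{tr}(D_jD'_j)+O(1/N).$$

On the set $\{\|J\|_{\rm op}\le3\}$, the function $f$ is bounded and is $O(1/N)$-Lipschitz in the standard Gaussian variables $\sqrt NJ_{ij}$. Extend it to a bounded function with the same Lipschitz constant. This changes its mean by $o(1)$, uniformly over the diagonal matrices.

A deviation of fixed size then has probability $e^{-\Omega(N^2)}$. A net of the diagonal matrices has only $e^{O(N)}$ elements, so a union bound completes the proof.

*Property (R3).* For fixed $y$, the rows of $Jy$ are i.i.d. $N(0,\operatorname{Gram}y)$.

Cover $\mathcal Q$ by finitely many sets $\mathcal Q_j$, with matrices $Q_j$, such that for all $Q\in\mathcal Q_j$:

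- the density of $N(0,Q)$ is at most $e^{\eta^2/16}$ times that of $N(0,Q_j)$;
- $|\bar\psi(Q)-\bar\psi(Q_j)|\le\eta/2$.

For this, take $Q_j$ to be a slightly enlarged multiple of a point of $\mathcal Q_j$.

Consider the part of $EZ$ where $\operatorname{Gram}(y)\in\mathcal Q_j$. Replace the law of $Jy$ by that of $h\sim N(0,Q_j)^{\otimes N}$, and then drop the restriction on $y$. For fixed $h$, the product $\prod_k\varphi_{\delta_k}(y_k-F_k(h))$ integrates to one over $y$. By Hoeffding's inequality, this part is at most

$$e^{\eta^2N/16}\,P\big(\operatorname{avg}\psi(h)>\bar\psi(Q_j)+\eta/2\big)\le e^{-\eta^2N/16}.$$

Hence $Z\le e^{-\eta^2N/32}$ with probability tending to one.

Impose this bound for rational $\delta_k$ and $\eta$, for the sets $\mathcal Q=\{j^{-1}I\preceq Q\preceq jI\}$, and for countable families of $F$ and $\psi$ that are dense under bounded, locally uniform convergence.

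General data follow by approximation. On $\mathcal A$, the norms of $y$ and $Jy$ are bounded. So a close approximation changes the integrand by a factor at most $e^{\varepsilon N}$, with $\varepsilon$ as small as we like. It also places $\mathcal A$ inside the corresponding set with a threshold of at least $0.9\,\eta$. Since $0.81/32>1/64$, this proves (R3). ∎
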